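\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\hH{{H\!H}}
\def\hC{{\bf C}}
\def\bB{{\mathbb B}}
\def\bH{{\mathbb H}}
\def\bk{{\Bbbk}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\Comp{{\rm Comp}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\square$\par\vspace{2mm}}

\title{Loop homology as a module over Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'elix and Thomas proved that, in characteristic zero, the Chas-Sullivan
BV-algebra of a 1-connected closed manifold $M$ is isomorphic to
$\hH^\ast(C^\ast(M);C^\ast(M))$. We give a short proof which needs neither a
Poincar\'e duality model of $M$ nor an algebraic formula for the loop product.
Loop homology is a free module of rank one over Hochschild cohomology, generated
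by the unit. The loop product is linear for this action, because the cap product
is natural in the coefficient bimodule. These two facts force the two products
to agree.
\end{abstract}

\section{Introduction}

Throughout, $\bk$ is a field of characteristic zero, $M$ is a 1-connected closed
oriented smooth manifold of dimension $m$, and $LM$ is its space of free loops.
The loop product $\bullet$ and the rotation operator $\Delta$ make
$\bH_\ast(LM)=H_{\ast+m}(LM;\bk)$ a Batalin-Vilkovisky algebra, \cite{CS}. Its
unit $e$ is the fundamental class of the constant loops. On the algebraic side,
the Hochschild cohomology of the singular cochain algebra $C^\ast(M)$ is a
Gerstenhaber algebra, \cite{Ge}. The purpose of this note is to give a simple
proof of the following result.

\head{Theorem 1 (F\'elix-Thomas, \cite{FT}).} {\it The Gerstenhaber algebra
structure of $\hH^\ast(C^\ast(M);C^\ast(M))$ extends to a BV-algebra structure,
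and this BV-algebra is isomorphic to $\bH_\ast(LM)$.}

\vspace{3mm}
The difficult point is the comparison of the products, first studied by Cohen and
Jones, \cite{CJ}. The usual method is to build an algebraic model of the loop
product and then to recognize the cup product in it. In \cite{FT} the model rests
on the existence theorem of Lambrechts and Stanley for Poincar\'e duality models,
\cite{LS}, and the circle action is treated in a second model, that of Sullivan.
X.~Chen uses currents and completed cobar constructions, \cite{XC}, Irie uses de
Rham chains, \cite{Ir}, and Naef and Willwacher use models of configuration
spaces, \cite{NW}. The products are also compared by Merkulov through formal
power series connections, \cite{Mer}, and by Kuribayashi, Menichi and Naito
through shriek maps in derived categories, \cite{KMN}. Malm obtains the analogous
theorem for $C_\ast(\Omega M)$, over any ring, with parametrized spectra,
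\cite{Ma}.

Here the loop product is never computed. Let $A$ be the commutative differential
graded algebra of polynomial forms on $M$, and put $\cH=\hH^\ast(A;A)$. The
algebras $A$ and $C^\ast(M)$ are quasi-isomorphic, \cite[Corollary 10.10]{FHT}.
Hence $\cH\cong\hH^\ast(C^\ast(M);C^\ast(M))$ as Gerstenhaber algebras,
\cite{FMT}, and we may work with $\cH$. This algebra acts on $\hH_\ast(A;A)$ by
the cap product.

\head{Proposition 1.} {\it
\begin{enumerate}
\item Iterated integrals give an isomorphism $\hH_\ast(A;A)\cong H^\ast(LM)$.
By transposition, $\bH_\ast(LM)$ becomes a graded left $\cH$-module.
\item The map $\Theta:\cH\to\bH_\ast(LM)$, $\Theta(f)=f\cdot e$, is bijective.
\item For $f\in\cH$ and $x,y\in\bH_\ast(LM)$ we have
$x\bullet(f\cdot y)=(-1)^{|f||x|}f\cdot(x\bullet y)$.
\end{enumerate}}

\head{Proposition 2.} {\it For $f,g\in\cH$, the Gerstenhaber bracket $\{f,g\}$
acts on $\bH_\ast(LM)$ as the graded commutator $(-1)^{|f|}[[\Delta,f],g]$.}

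\head{Proof of Theorem 1.} Since $e$ is the unit and $\cH$ is graded commutative,
Proposition 1 gives
$$
\Theta(f)\bullet\Theta(g)=(-1)^{|f||g|}\,g\cdot(\Theta(f)\bullet e)
=(-1)^{|f||g|}\,(gf)\cdot e=\Theta(fg).
$$
Thus $\Theta$ is an isomorphism of algebras. Put
$\Delta_\cH=\Theta^{-1}\Delta\Theta$; its square is zero. The constant loops are
fixed by rotation, so $\Delta e=0$. Proposition 2, evaluated at $e$, therefore
reads
$$
\{f,g\}=(-1)^{|f|}\left(\Delta_\cH(fg)-\Delta_\cH(f)\,g
-(-1)^{|f|}f\,\Delta_\cH(g)\right).
$$
So $\Delta_\cH$ is a BV-operator for the Gerstenhaber algebra $\cH$, and $\Theta$
is an isomorphism of BV-algebras.\fin

The contribution of this note is the direct proof of part 3 of Proposition 1, and
its use to compare the products. The observation is that all the steps which
define $x\bullet-$, {\it including the composition of loops}, are induced by maps
of coefficient bimodules. For classes coming from $H^\ast(M)$ the formula is due
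to Tamanoi, \cite[Theorem A]{Ta}. The closest earlier argument is that of
Merkulov, who also combines iterated integrals with a Thom form on $M\times LM$,
and then computes with explicit homotopies.

The other ingredients are known. The description of the duality isomorphism as
$f\mapsto f\cdot e$ is due to Menichi, \cite{Men}, who conjectured that it is
multiplicative over every field. The passage from Proposition 2 to the BV
relation is his adaptation of an argument of Ginzburg, \cite{Gi}. Iterated
integrals and their relation with the circle action go back to K.-T.~Chen, Jones,
and Getzler-Jones-Petrack, \cite{KC}, \cite{Jo}, \cite{GJP}. We prove the
polynomial versions that we need.

Apart from the invariance of $\cH$ quoted above and standard facts on polynomial
forms, we use two general theorems without proof: the Cartan formula
(\ref{cartan}), valid for every differential graded algebra, and the
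Eilenberg-Moore theorem.

Sections 2 and 3 contain the definitions. Proposition 1 is established in
Section 4 and Proposition 2 in Section 5.

\section{Hochschild homology and polynomial forms}

Degrees are upper degrees; a class $x\in H_p(LM)$ has degree $|x|=m-p$ in
$\bH_\ast(LM)$. For $r\in\mathbb Z$ we put $\epsilon_r=(-1)^{r(r-1)/2}$, so that
$\epsilon_{r+s}=(-1)^{rs}\epsilon_r\epsilon_s$.

\subsection{The Hochschild complex and the cap product}

Let $\varepsilon:\bB\to A$ be the unnormalized two-sided bar resolution. It is a
semifree resolution over $A^e=A\otimes A^{op}$. For a differential graded
bimodule $N$, the complex $\hC_\ast(A;N)=N\otimes_{A^e}\bB$ has homology
$\hH_\ast(A;N)$. Moving all the suspensions to the left, we write it as
$$
\hC_\ast(A;N)=\bigoplus_{n\geq0}N\otimes A^{\otimes n},\qquad
D=b+(-1)^nd,\qquad b=\sum_{i=0}^n(-1)^id_i ,
$$
where the degree of the $n$-th summand is lowered by $n$. Here $d$ is the
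differential of the tensor product, $d_i$ multiplies the factors $i$ and $i+1$
for $i<n$, and $d_n$ moves the last factor to the front, with the Koszul sign,
and lets it act on $N$.

A linear map $\phi:N\to N'$ of degree $r$ induces $\phi_\ast=(-1)^{rn}\phi\otimes
id$ on the $n$-th summand. We call $\phi$ a {\it morphism of bimodules} if
$d\phi=(-1)^r\phi d$ and $\phi(aua')=(-1)^{r|a|}a\phi(u)a'$. Then $\phi_\ast$ is
the map $\phi\otimes_{A^e}id_\bB$.

The algebra $\cH$ is the cohomology of ${\rm End}_{A^e}(\bB)$, and its product is
induced by composition. If $\tilde f:\bB\to\bB$ represents $f$, the {\it cap
product} $i_f$ is the operator induced on $\hH_\ast(A;N)$ by
$id_N\otimes\tilde f$. Clearly $i_fi_g=i_{fg}$.

\head{Lemma 1.} {\it If $\phi$ is a morphism of bimodules of degree $r$, then
$\phi_\ast i_f=(-1)^{r|f|}i_f\phi_\ast$. If $\phi$ is a quasi-isomorphism, so is
$\phi_\ast$.}

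\head{Proof.} The maps $\phi$ and $\tilde f$ act on different factors of
$N\otimes_{A^e}\bB$, and $\bB$ is semifree.\fin

\subsection{The Cartan formula}

Let $\zeta$ be the permutation of $A^{\otimes(n+1)}$ which moves the last factor
to the front, with the Koszul sign. Connes' operator on $\hH_\ast(A;A)$ is
induced by
$$
B(w)=\sum_{i=0}^n(-1)^{ni}\,1\otimes\zeta^iw,\qquad w\in A^{\otimes(n+1)}.
$$
(This map anticommutes with $D$ and gives the usual operator on the normalized
complex.) By a theorem of Gelfand, Daletskii and Tsygan (\cite{GDT}, see also
\cite[Section 4]{Men}), the following identity holds on the Hochschild homology
of any differential graded algebra:
\begin{equation}\label{cartan}
i_{\{f,g\}}=(-1)^{|f|}[[B,i_f],i_g].
\end{equation}
Some authors use the opposite bracket. The Remark at the end of Section 5 shows
that Theorem 1 does not depend on this choice.

\subsection{Integration of polynomial forms}

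We write $\cA(X)$ for the algebra $A_{PL}(X;\bk)$ of polynomial forms on the
singular simplices of a space $X$, \cite[\S10]{FHT}; thus $A=\cA(M)$. For
$X'\subset X$, the kernel $\cA(X,X')$ of the restriction map computes
$H^\ast(X,X')$.

We use the coordinates $\Delta^n=\{0=t_0\leq t_1\leq\dots\leq t_n\leq
t_{n+1}=1\}$, and $\delta_i:\Delta^{n-1}\to\Delta^n$ is the face $t_i=t_{i+1}$.
We denote by $\iota_n$ the identity of $\Delta^n$, viewed as a singular simplex.
Simplices are oriented in accordance with
$\partial\iota_n=\sum(-1)^i\delta_i\iota_{n-1}$, and $c\times c'$ is the shuffle
product of singular chains. The next lemma is integration along the fibre;
compare \cite{Ka}.

\head{Lemma 2.} {\it A singular $n$-chain $c$ of a space $K$ defines a linear map
$\int_c:\cA(K\times Y)\to\cA(Y)$ of degree $-n$, linear in $c$ and natural in $K$
and $Y$. When $Y$ is a point it is the de Rham pairing. For $\eta\in\cA(Y)$ and
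for an $n'$-chain $c'$ of a space $K'$,
$$
\int_c\omega\eta=\Big(\int_c\omega\Big)\eta,\qquad
\int_cd\omega=\int_{\partial c}\omega+(-1)^nd\int_c\omega,\qquad
\int_{c\times c'}=\int_{c'}\int_c=(-1)^{nn'}\int_c\int_{c'} .
$$}

\noindent{\bf Proof.} Let $c:\Delta^n\to K$ and $\sigma:\Delta^q\to Y$ be singular
simplices, with coordinates $t$ and $s$. The walls $t_i=s_j$ cut
$\Delta^n\times\Delta^q$ into its standard triangulation, and $\omega$ pulls back
to a compatible family of polynomial forms on the simplices of this
triangulation. Such a family is a $\bk$-linear combination of families with
rational coefficients, so ordinary calculus applies. Define
$(\int_c\omega)_\sigma$ by integrating over $\Delta^n$, with the $dt_i$ written
on the left. On each top simplex the limits of integration are among
$0,1,t_i,s_j$, so the result is a polynomial form in $s$. The walls meet every
fibre in a null set, so the construction commutes with faces and degeneracies of
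$\sigma$. The three identities are the projection formula and the theorems of
Stokes and Fubini. In the theorem of Stokes the contributions of the walls cancel
in pairs, because the family is compatible.\fin

\subsection{Transposition}

Since $M$ is 1-connected and compact, $H_\ast(LM)$ has finite type. An operator
$S$ of degree $r$ on $H^\ast(LM)$ therefore has a transpose $S^\vee$ on
$H_\ast(LM)$, which we normalize by
$\int_{S^\vee y}\omega=\epsilon_r\int_yS\omega$. Then
\begin{equation}\label{transpose}
(SS')^\vee=(-1)^{|S||S'|}S'^\vee S^\vee,\qquad [S,S']^\vee=-[S^\vee,S'^\vee].
\end{equation}

\section{The loop product and its dual}

Let $W$ be an open tubular neighborhood of the diagonal $M\subset M\times M$, and
let $\tau\in\cA^m(W,W-M)$ be a cocycle representing the Thom class. For a
fibration $\pi:Z\to M\times M$, put $Z_0=\pi^{-1}(M)$ and $Z_1=\pi^{-1}(W)$. The
Gysin map $H^\ast(Z_0)\to H^{\ast+m}(Z)$ is induced by
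\begin{equation}\label{gysin}
\cA(Z_0)\xleftarrow{\ \simeq\ }\cA(Z_1)\xrightarrow{\ \pi^\ast\tau\,\cdot\ }
\cA(Z_1,Z_1-Z_0)\xleftarrow{\ \simeq\ }\cA(Z,Z-Z_0)\longrightarrow\cA(Z).
\end{equation}
The first arrow is a quasi-isomorphism because $\pi$ is a fibration, and the
third one by excision. We abbreviate this sequence to
$\cA(Z_0)\rightsquigarrow\cA(Z)$.

When $Z=LM\times LM$ and $\pi(\alpha,\gamma)=(\alpha(0),\gamma(0))$, the subspace
$Z_0$ is $LM\times_MLM$, and we denote the Gysin map by $i^!$. Let
$\Comp:LM\times_MLM\to LM$ be the map $(\alpha,\gamma)\mapsto\alpha\ast\gamma$.
The loop product of $x\in H_p(LM)$ and $y\in H_\ast(LM)$ is defined by
\begin{equation}\label{loop}
\int_{x\bullet y}\omega=(-1)^{m(p-m)}\int_{x\times y}i^!\,\Comp^\ast\omega,
\qquad\omega\in H^\ast(LM),
\end{equation}
the sign of $\tau$ being the one for which $e$ is the unit; see \cite{CJ} and
\cite[Section 3]{Ta}.

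\section{Hochschild chains and the loop product}

\subsection{Iterated integrals with coefficients}

Let $X$ be a space over $M\times M$, that is, a space with two maps
$p_0,p_1:X\to M$. It determines a bimodule and a space:
$$
\cA(X)\ \mbox{ with }\ a\,u\,a'=p_1^\ast a\cdot u\cdot p_0^\ast a',\qquad
EX=\{(\xi,\gamma)\in X\times M^I:\ \gamma(0)=p_0\xi,\ \gamma(1)=p_1\xi\}.
$$
For $X=M$ and $p_0=p_1=id$ these are $A$ and $LM$. Let
$ev_i:\Delta^n\times EX\to M$ be the map $(t,\xi,\gamma)\mapsto\gamma(t_i)$. For
$w=u\otimes a_1\otimes\dots\otimes a_n\in\hC_\ast(A;\cA(X))$ we put
$$
\widehat w=u\cdot ev_1^\ast a_1\cdots ev_n^\ast a_n\in\cA(\Delta^n\times EX),
\qquad J(w)=\epsilon_n\int_{\iota_n}\widehat w\in\cA(EX).
$$
Pullbacks along projections are omitted from the notation.

\head{Lemma 3.} {\it
\begin{enumerate}
\item $J$ is a morphism of complexes, natural in the space $X$ over $M\times M$.
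In particular it maps $\hC_\ast(A;\cA(X,X'))$ to $\cA(EX,EX')$.
\item For $\eta\in\cA(X)$ we have $J\circ(\eta\,\cdot)_\ast=\eta\cdot J$.
\item Let $c$ be a cycle of a space $K$. Map $K\times X$ to $M\times M$ through
$X$, so that $E(K\times X)=K\times EX$. Then $\int_c:\cA(K\times X)\to\cA(X)$ is
a morphism of bimodules, and $J\circ(\int_c)_\ast=\int_c\circ\,J$.
\end{enumerate}}

\noindent{\bf Proof.} Naturality is clear. We have $d\widehat w=\widehat{dw}$ and
$\delta_i^\ast\widehat w=\widehat{d_iw}$, so the Stokes formula gives
$$
dJ(w)=(-1)^n\epsilon_n\Big(\int_{\iota_n}\widehat{dw}
-\int_{\iota_{n-1}}\widehat{bw}\Big)=J(Dw).
$$
Part 2 follows from the projection formula and the commutativity of forms. In
part 3, the projection and Stokes formulas show that $\int_c$ is a morphism of
bimodules. The forms $ev_i^\ast a_i$ come from $\Delta^n\times EX$, so they can
be taken out of $\int_c$. Finally, exchanging $\int_c$ and $\int_{\iota_n}$
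produces the sign $(-1)^{n\dim c}$, which is the sign in the definition of
$(\int_c)_\ast$.\fin

On constant paths the maps $ev_i$ do not depend on $t$. Hence, for $n>0$, the
form $J(w)$ vanishes there.

\subsection{Proof of Proposition 1}

\noindent{\bf Part 1.} We use the Eilenberg-Moore theorem in the following form,
\cite[Theorem 7.10 and \S15]{FHT}. Let $Q\to Y$ be a fibration and $Y'\to Y$ a
map, where $Y$ and $Y'$ are 1-connected and all spaces have homology of finite
type. Let $R\to\cA(Y)$ be a quasi-isomorphism of commutative differential graded
algebras, and let $F\to\cA(Q)$ be a semifree resolution over $R$. Then the
natural map $\cA(Y')\otimes_RF\to\cA(Y'\times_YQ)$ is a quasi-isomorphism.

Take $Y=M\times M$, $Q=EY=M^I$, $R=A\otimes A$, and $F=\hC_\ast(A;R)\cong\bB$.
By Lemma 3, $J$ gives an $R$-linear morphism $F\to\cA(M^I)$. Followed by
restriction to the constant paths, it becomes $\varepsilon:\bB\to A$. It is
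therefore a semifree resolution. Now let $Y'=M$ be the diagonal. By naturality of
$J$, the resulting quasi-isomorphism $A\otimes_RF\to\cA(LM)$ is
$J:\hC_\ast(A;A)\to\cA(LM)$.

From now on we identify $\hH_\ast(A;A)$ with $H^\ast(LM)$ by $J$, and we put
$f\cdot y=i_f^\vee y$. By (\ref{transpose}) and the commutativity of $\cH$, this
is a left action.

\head{Part 2.} Let $A^\vee$ be the graded dual of $A$. Since $A$ is commutative,
the formula $\theta(a)(a')=\int_Maa'$ defines a morphism of bimodules
$\theta:A\to A^\vee$. It is a quasi-isomorphism by Poincar\'e duality. As $\bB$ is
semifree, $\theta$ induces an isomorphism
$$
\cH=H\big({\rm Hom}_{A^e}(\bB,A)\big)\ \cong\
H\big({\rm Hom}_{A^e}(\bB,A^\vee)\big)
=H\big((A\otimes_{A^e}\bB)^\vee\big)=H_\ast(LM).
$$
It sends $f$ to the linear form $a\otimes\beta\mapsto
(-1)^{|f||a|}\int_Ma\,\varepsilon(\tilde f\beta)$. By the remark on constant
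paths, $e$ is the linear form $a\otimes\beta\mapsto\int_Ma\,\varepsilon(\beta)$.
So the isomorphism sends $f$ to $e\circ i_f=\epsilon_{|f|}\Theta(f)$, and $\Theta$
is bijective.

\head{Part 3.} We consider two more spaces over $M\times M$:
$$
M^I\ \mbox{ with }\ (p_0,p_1)(\alpha)=(\alpha(1),\alpha(0)),\qquad
X=LM\times M\ \mbox{ with }\ (p_0,p_1)(\alpha,z)=(z,z).
$$
The space $X$ also carries the fibration $\pi(\alpha,z)=(\alpha(0),z)$, which we
use to form the sequence (\ref{gysin}). Here
$X_0=\{(\alpha,\alpha(0)):\alpha\in LM\}$. Both the inclusion $M\to M^I$ of the
constant paths and the map $X_0\to M^I$, $(\alpha,z)\mapsto\alpha$, commute with
$p_0$ and $p_1$. Represent $x$ by a cycle. We obtain a sequence of morphisms of
bimodules
\begin{equation}\label{top}
A\xleftarrow{\ \simeq\ }\cA(M^I)\longrightarrow\cA(X_0)\rightsquigarrow
\cA(LM\times M)\xrightarrow{\ \int_x\ }A .
\end{equation}
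By Lemma 1 it induces an operator $P$ of degree $|x|$ on $\hH_\ast(A;A)$, and
$[P,i_f]=0$ for all $f\in\cH$.

It remains to identify $P$. Replacing each space in (\ref{top}) by its image
under $E$, we get
\begin{equation}\label{bottom}
\cA(LM)\longleftarrow\cA(EM^I)\longrightarrow\cA(LM\times_MLM)\rightsquigarrow
\cA(LM\times LM)\xrightarrow{\ \int_x\ }\cA(LM),
\end{equation}
where $\rightsquigarrow$ is exactly the sequence which defines $i^!$. A point of
$EM^I$ is a pair of paths $(\alpha,\gamma)$, each of which ends where the other
begins. Thus $(\alpha,\gamma)\mapsto\alpha\ast\gamma$ is a homeomorphism
$EM^I\to LM$. Its restriction to $EM=LM$ is homotopic to the identity, and its
restriction to $EX_0=LM\times_MLM$ is $\Comp$. So the first arrow of
(\ref{bottom}) is a quasi-isomorphism, and the first two arrows together induce
$\Comp^\ast$.

By Lemma 3, $J$ maps the Hochschild complex of each term of (\ref{top}) to the
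corresponding term of (\ref{bottom}), and all the squares commute. In both
sequences the arrows pointing to the left are quasi-isomorphisms. Consequently
$$
P=\int_x\circ\ i^!\circ\Comp^\ast .
$$
Since $\int_y\int_x=\int_{x\times y}$, formula (\ref{loop}) shows that $P^\vee$
is the operator $x\bullet-$, up to a sign which depends only on $x$. The
transpose of $[P,i_f]=0$ is the required identity.\fin

\section{The circle action and Connes' operator}

Let $\rho:S^1\times LM\to LM$ be the rotation,
$\rho(s,\gamma)=\gamma(s+\cdot\,)$, so that $\Delta y=\rho_\ast([S^1]\times y)$.

\head{Lemma 4.} {\it $B^\vee=\Delta$.}

\head{Proof.} We write both operators as integrals over chains of
$K_n=\Delta^n\times S^1$, and then compare the chains. The map
$(t,s)\mapsto(s,s+t_1,\dots,s+t_n)$ identifies $K_n$ with the space of sequences
$s_0\leq\dots\leq s_n\leq s_0+1$ modulo integer translations. Define
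$$
z:K_n\to K_n,\quad z(s_0,\dots,s_n)=(s_1,\dots,s_n,s_0+1),
$$
and let $\lambda_n:\Delta^{n+1}\to K_n$ send $(t_1,\dots,t_{n+1})$ to the class
of the same sequence. With our orientation of $\Delta^1$, the cycle $\lambda_0$
represents $-[S^1]$. On singular chains with values in $K_n$, put
$$
T=(-1)^nz,\qquad \nu=\sum_{i=0}^nT^i,\qquad
\delta=\sum_{i=0}^n(-1)^i\delta_i,\qquad
\delta'=\sum_{i=0}^{n-1}(-1)^i\delta_i,
$$
where $\delta_i$ stands for $\delta_i\times id:K_{n-1}\to K_n$.

For $w=a_0\otimes\dots\otimes a_n$, let $\overline w=(id\times\rho)^\ast\widehat
w\in\cA(K_n\times LM)$. This form is the product of the pullbacks of the $a_i$
by the evaluations $\gamma(s_i)$. Hence $\delta_i^\ast\overline w=
\overline{d_iw}$, $z^\ast\overline w=\overline{\zeta w}$ and
$\lambda_n^\ast\overline w=\widehat{1\otimes w}$. By Lemma 2,
\begin{equation}\label{difference}
\int_{\lambda_0}\rho^\ast J(w)-J(Bw)=\epsilon_n\int_{c_n}\overline w,
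\qquad\mbox{where }\ c_n=\iota_n\times\lambda_0-(-1)^n\nu\lambda_n .
\end{equation}

We have $c_0=0$, and we claim that $\partial c_n=\delta c_{n-1}$. This is clear
for the term $\iota_n\times\lambda_0$. For the other term, listing the faces of
$\lambda_n$ gives
$$
\partial\lambda_n=(1-T)\iota_n-\delta'\lambda_{n-1},
$$
with $\iota_n$ placed in $\Delta^n\times\{0\}$. Now $\nu T=T\nu=\nu$ and
$(-1)^i\delta_i=T^{-i}\delta_0T^i$, whence
$\nu\delta'=\nu\delta_0\nu=\delta\nu$. Thus
$\partial\nu\lambda_n=-\delta\nu\lambda_{n-1}$, which proves the claim.

Starting from $h_{-1}=h_0=0$, we choose $(n+2)$-chains $h_n$ of $K_n$ such that
$c_n=\partial h_n+\delta h_{n-1}$. This is possible because
$c_n-\delta h_{n-1}$ is a cycle by induction, and $H_{n+1}(K_n)=H_{n+1}(S^1)=0$
for $n\geq1$. Put $h(w)=\epsilon_{n+1}\int_{h_n}\overline w$. By the Stokes
formula, $\epsilon_n\int_{c_n}\overline w=h(Dw)-dh(w)$. So (\ref{difference})
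shows that $B=\int_{\lambda_0}\rho^\ast$ on $H^\ast(LM)$, that is,
$\int_yB\omega=-\int_{\Delta y}\omega$. As $\epsilon_{-1}=-1$, this is the
assertion.\fin

\head{Proof of Proposition 2.} By (\ref{transpose}), the transpose of the Cartan
formula (\ref{cartan}) is
$i_{\{f,g\}}^\vee=(-1)^{|f|}[[B^\vee,i_f^\vee],i_g^\vee]$. Now apply
Lemma 4.\fin

\head{Remark.} Let $r:LM\to LM$ reverse the loops. The map $r\times r$ preserves
base points, so it commutes with $i^!$. The maps $r\circ\Comp$ and
$\Comp\circ(r\times r)$ differ by a half turn, so they are homotopic. Therefore
$r_\ast$ is an automorphism of the loop product, and
$r_\ast\Delta=-\Delta r_\ast$. If the opposite sign is chosen for the
Gerstenhaber bracket, Theorem 1 holds with $-\Delta_\cH$ and $r_\ast\Theta$ in
place of $\Delta_\cH$ and $\Theta$.

\end{document}
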